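\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}{\mathsf v}

\begin{document}

\title[Index-one subsequences]{Index-One Subsequences over Cyclic Groups\\ of Prime Power Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{zero-sum sequences, index of sequences, cyclic groups}
\subjclass[2020]{11B30, 11B50, 20K01}

\begin{abstract}
Let $\mathsf t(n)$ be the least length that forces a sequence over the cyclic group of order $n$ to have a subsequence of index $1$. Lemke and Kleitman conjectured that $\mathsf t(n)=n$. For large prime powers $n=p^k$ this is known to hold precisely when $k\le4$. We give an exact formula for $\mathsf t(p^k)$, in terms of $p$, $k$ and $\mathsf t(p)$, for all but finitely many prime powers with $k\ge5$. In particular, $\mathsf t(p^k)=p^k+p^{k-1}-O(p^{k/2+1})$.
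\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a cyclic group of order $n\ge2$. Given a generator $g$, a sequence over $G$ can be written as $T=(n_1g)\cdots(n_lg)$ with $n_i\in[1,n]$. The least value of $(n_1+\dots+n_l)/n$ over all generators $g$ is the \emph{index} $\ind(T)$. We call a sequence \emph{free} if it has no subsequence of index $1$, and we let $\mathsf t(n)-1$ be the greatest length of a free sequence. Clearly $\mathsf t(n)\ge n$.

Lemke and Kleitman \cite{LK} conjectured that $\mathsf t(n)=n$. Gao, Li, Peng, Plyley and Wang \cite{G} refuted this by showing that $\mathsf t(n)\ge n+\lfloor n/4\rfloor-4$ for $n\equiv2\pmod4$, $n\ge22$, and they asked for the value of $\mathsf t(n)$. Zeng, Li and Yuan \cite{ZLY} extended the counterexample to the large multiples of any $d\ge2$. Recently Liu \cite{Liu} determined all large $n$ with $\mathsf t(n)=n$. In particular, a large prime power $p^k$ has this property if and only if $k\le4$. The introduction of \cite{Liu} also reports that $\mathsf t(n)/n$ is unbounded, and that $\mathsf t(n)\ge n+n/d-O_d(\sqrt n)$ for multiples $n$ of a fixed $d>1$.

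We know of no infinite family with $\mathsf t(n)>n$ for which $\mathsf t(n)$ has been determined. In this paper we solve the problem of \cite{G} for large prime powers. For $k\ge5$ put $E=\lfloor k/2\rfloor-1$,
\[
\Delta=\begin{cases}p^{E+2}+p^E&\text{if $k$ is even},\\ 2p^{E+2}-p^E&\text{if $k$ is odd},\end{cases}
\]
and
\[
\mathsf t^*(p^k)=p^k+p^{k-1}-\Delta-(E-1)(p-1)+\mathsf t(p)-p .
\]

\begin{theorem}\label{lower}
We have $\mathsf t(p^k)\ge\mathsf t^*(p^k)$ for every prime $p$ and every $k\ge5$.
\end{theorem}

\begin{theorem}\label{exact}
There is an absolute constant $n_0$ such that $\mathsf t(p^k)=\mathsf t^*(p^k)$ whenever $k\ge5$ and $p^k\ge n_0$.
\end{theorem}

The term $\mathsf t(p)-p$ vanishes for $p=2,3$, and by \cite{Liu} for all large $p$. For example, $\mathsf t(p^5)=p^5+p^4-2p^3+p$ for large $p$, and
\[
\mathsf t(2^k)=3\cdot2^{k-1}-5\cdot2^{k/2-1}-k/2+2
\]
for large even $k$. We do not compute $n_0$. Theorem \ref{exact} rests on two inverse theorems.

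\begin{theorem}\label{coset}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large prime powers $n$. If $R$ distinct generators each occur at least $n^{1-\delta}/R$ times in a free sequence, then $R\le n^{1/2+\varepsilon}$, and at least $Rn^{-\varepsilon}$ of them lie in one coset of a subgroup of order at most $Rn^{\varepsilon}$.
\end{theorem}

\begin{theorem}\label{stable}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large prime powers $n=p^k$. If $S$ is free and $|S|\ge(1+1/p-\delta)n$, then there are a generator $g$ and a subgroup $H$ of order $d\le n^{1/2+\varepsilon}$ such that at least $(1-\varepsilon)d$ elements of $g+H$ each occur at least $(1-\varepsilon)n/d$ times in $S$.
\end{theorem}

Section 2 fixes the notation and contains the construction, which adds further layers to that of \cite{ZLY}. Sections 3, 4 and 5 prove Theorems \ref{coset}, \ref{stable} and \ref{exact}, and Section 6 records what remains open. Lemmas \ref{interval}, \ref{two} and \ref{sqrt}, and the grouping by denominators in Lemma \ref{class}, have counterparts for prime order in \cite[Sections 2 and 3]{Liu}. Our proofs do not depend on that paper.

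\section{Notations and Proof of Theorem \ref{lower}}

Throughout, $n=p^k$, $G=\Z/n\Z$, $\psi=n+n/p$, and $H_d$ is the subgroup of order $d$. Units of $G$ are the same as generators. We write $[x]$ for the representative of $x$ in $[1,n]$, $\sigma(T)$ for the sum of $T$, and $\vv_x$ for the multiplicity of $x$ in $S$. The index does not change when it is computed in a subgroup containing the sequence \cite[Section 2]{G}.

A sequence $T$ has index $1$ if and only if, for some unit $u$ (the \emph{multiplier}), the terms of $uT$ are congruent to positive integers with sum $n$. Hence in a sequence of index $1$ we may replace $z^q$ by $(b_1z)\cdots(b_lz)$, where the $b_i$ are positive integers with sum $q$. We say that $(b_1z)\cdots(b_lz)$ \emph{covers $[F,\lambda]$ over $z$} if every integer in $[F,\lambda]$ is a subsum of the positive integers $b_i$.

Let $m=n/p$. For $e\ge1$ and $s\in[1,p-1]$ put
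\begin{align}
f(e,s)&=p(m-sp^e-1)+(p-1)\sum_{i=1}^{e-1}\Big(\frac{m-sp^e}{p^i}-1\Big)+s\Big(\frac m{p^e}-p\Big)\notag\\
&=\psi-\Delta(e,s)-p-(e-1)(p-1),\label{f}
\end{align}
where $\Delta(e,s)=(p-s)p^{k-1-e}+s(p+1)p^e$. Let $s^*=1$ for even $k$ and $s^*=p-1$ for odd $k$. Then $\Delta=\Delta(E,s^*)$ and $\mathsf t^*(n)=f(E,s^*)+\mathsf t(p)$.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\lambda=s^*p^E$. Let $S$ consist of a free sequence of length $\mathsf t(p)-1$ over $H_p$, together with
\begin{itemize}
\item $m-\lambda-1$ copies of $1+jm$, for $j\in[0,p-1]$;
\item $(m-\lambda)/p^i-1$ copies of $p^i+jm$, for $i\in[1,E-1]$ and $j\in[1,p-1]$;
\item $m/p^E-p$ copies of $p^E-jm$, for $j\in[1,s^*]$.
\end{itemize}
Then $|S|=\mathsf t^*(n)-1$. Write $\ell_y=p^i$ for a listed element $y=p^i+jm$.

Suppose that $T\mid S$ has index $1$ with multiplier $u$. Then $T$ has listed terms, and the sum of their $\ell_y$ is a positive multiple of $m$. Each $\delta_y=[uy]/\ell_y$ is a positive integer congruent to $u$ modulo $p$. Let $z$ be a listed element of $T$ with the least $\delta_z$, and let $U$ consist of the listed terms of $T$ different from $z$.

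For distinct listed $y,y'$ with $\ell_y\le\ell_{y'}$, the element $y'-(\ell_{y'}/\ell_y)y$ is a nonzero multiple of $m$. So every term $y$ of $U$ satisfies
\[
[uy]=\ell_y\delta_z+c_ym\min\{1,\ell_y/\ell_z\}
\]
with an integer $c_y\ge1$. Summing over $T$, we get
\begin{equation}\label{budget}
\sum_{y\mid U}c_y\min\{1,\ell_y/\ell_z\}\le p-\delta_z\le p-1 .
\end{equation}
Hence $\ell(U)=\sum_{y\mid U}\ell_y\le(p-1)p^E$. But $z$ occurs in $T$ at least $(m-\ell(U))/\ell_z$ times. This exceeds $\vv_z$ if $\ell_z=p^E$ or $\ell(U)\le\lambda$.

It remains to show that $\ell(U)\le p^E$ when $s^*=1$ and $\ell_z<p^E$. If $y=p^E-m$ does not occur in $U$, then \eqref{budget} gives $\ell(U)\le(p-1)p^{E-1}$. If it does, then $c_y\equiv-u\equiv-\delta_z\pmod p$, and \eqref{budget} forces $U=y$.
\end{proof}

\section{Proof of Theorem \ref{coset}}

We begin with two facts on subsums. The second follows from \cite[Theorem 4.2]{BW}.

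\begin{lemma}\label{interval}
Let $B$ be a set of $s$ positive integers with $\gcd B=1$ and maximum $L$, and let $j=\lceil2L/s\rceil$. If each $b\in B$ is taken $v_b\ge j$ times, then every integer in $[jL,\ jL+\sum(v_b-j)b]$ is a subsum.
\end{lemma}

\begin{proof}
The image $\bar B$ in $\Z/L\Z$ contains $0$ and generates the group. So $|\bar B+K|-|K|\ge s/2$ for every proper subgroup $K$, and Kneser's theorem gives $j\bar B=\Z/L\Z$. Padding with copies of $L$, we obtain all of $[jL,jL+L-1]$ with at most $j$ copies of each element. Now adjoin the remaining terms one at a time.
\end{proof}

\begin{lemma}\label{BW}
Let $X$ be a sequence of positive integers with maximum $L$, sum $\Sigma$ and largest multiplicity $h$. Put $\gamma=C\log^3(2|X|)$, with $C$ a suitable absolute constant, and $\theta=\gamma h\Sigma/|X|^2$. Suppose that $|X|^2\ge\gamma hL$, and that for every $q\ge2$ more than $\theta$ terms are not divisible by $q$. Then every integer in $[\theta L,\Sigma-\theta L]$ is a subsum of $X$.
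\end{lemma}

For any modulus $N$ and $y\in[1,N-1]$, the Hirzebruch--Jung \emph{chain} of $y$ is given by $(a_0,b_0)=(0,N)$, $(a_1,b_1)=(1,y)$ and
\[
(a_{i+1},b_{i+1})=\lceil b_{i-1}/b_i\rceil(a_i,b_i)-(a_{i-1},b_{i-1}).
\]
The $a_i$ increase, the $b_i$ decrease to $0$, and we have $b_i\equiv a_iy\pmod N$, $\gcd(a_i,a_{i+1})=1$ and $a_{i+1}b_i-a_ib_{i+1}=N$. So $q=b_i-b_{i+1}$ and $t=a_{i+1}-a_i$ satisfy
\begin{equation}\label{chain}
qa_i+tb_i=qa_{i+1}+tb_{i+1}=N,\qquad q+ty\equiv0\pmod N .
\end{equation}

\begin{lemma}\label{two}
Let $Uy^h$ be free, where $U$ covers $[F,\lambda]$ over a generator $z$ and $1\le F\le\lambda<n$. Then $\alpha y=\beta z$ for some integers $1\le\alpha<n/\lambda$ and $\beta\ge0$ such that either $\beta<n/h$, or
\[
\alpha q+\beta t=n,\qquad qz+ty=0,\qquad\gcd(\alpha,t)=1
\]
for some integers $1\le q<F$ and $t\ge1$.
\end{lemma}

\begin{proof}
Let $z=1$, and let $(\alpha,\beta)=(a_i,b_i)$ be the last member of the chain of $y$ modulo $n$ with $a_i<n/\lambda$. If $\beta\ge n/h$, then \eqref{chain} gives $q\le\lambda$ and $t\le h$. Since $n$ is a prime power, one of $a_i,a_{i+1}$ is a unit. So $z^qy^t$ has index $1$, and therefore $q<F$.
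\end{proof}

From now on we argue along a sequence of supposed counterexamples with $n\to\infty$, and we pass to subsequences freely. We write $X\preceq Y$ for $X\le n^{o(1)}Y$, $X\approx Y$ for $X\preceq Y\preceq X$, and $X\prec Y$ if $X\le n^{-c}Y$ for a fixed $c>0$. Thus we may always assume that $X\prec Y$ or $X\succeq Y$. An estimate proved for an arbitrary choice of an object for each $n$ holds uniformly in that object.

We often use two standard facts. A nonzero integer of size $n^{O(1)}$ has $\preceq1$ divisors. A box centred at $0$ contains $O(\text{area}/\det)$ points of a plane lattice, unless these points are collinear.

Put $\Lambda(x,y)=\{(a,b)\in\Z^2: ay=bx\}$. If $x$ or $y$ is a generator, this lattice has determinant $n$ and consists of the vectors congruent to $(wx,wy)$ with $w\in G$. For $Y\subset G$ put $\widehat Y(w)=|Y|^{-1}\sum_{y\in Y}\exp(2\pi iwy/n)$. Let $S$ be free.

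\begin{lemma}\label{fourier}
Let $x$ be a generator, let $\vv_x,\vv_y\succeq\sqrt n$, and let the shortest vector of $\Lambda(x,y)$ have length $\approx\sqrt n$. For every nonempty set $Y$ of elements of $S$ there is $w\ne0$ such that $|\widehat Y(w)|\succeq1$ and $wx,wy$ have representatives of size $\preceq\sqrt n$.
\end{lemma}

\begin{proof}
The lattice has a basis of vectors of length $\approx\sqrt n$, and their first coordinates are coprime. So it contains a vector $(a,b)$ with $0<a,b\preceq\sqrt n$ and $p\nmid a$. The multiplier $a/x$ shows that, for some $T\approx\sqrt n$, we have $qx+ty+z\ne0$ for all $q,t\in[1,T]$ and $z\in Y$.

Let $\nu$ be the $l$-fold convolution of the uniform measure on $[1,T/l]$, where $l=\lceil3\log_2n\rceil$. Then $\sum_w\widehat\nu(wx)\widehat\nu(wy)\widehat Y(w)=0$. The term $w=0$ equals $1$. A term is at most $n^{-3}$ unless $wx,wy$ have representatives of size $O(ln/T)$, and this leaves $\preceq1$ values of $w$.
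\end{proof}

For the rest of this section, $A$ is a set of $R$ generators, each of multiplicity at least $h\approx n/R$ in $S$. We must show that $R\preceq\sqrt n$, and that $\succeq R$ elements of $A$ lie in a coset of size $\preceq R$. We may assume that $R\succ1$.

\begin{lemma}\label{sqrt}
We have $R\preceq\sqrt n\preceq h$.
\end{lemma}

\begin{proof}
Otherwise choose $\sqrt n\prec L\prec R$. By averaging, some unit maps $s\succeq RL/n\succ1$ elements of $A$ to primes in $(L,2L]$. Apply Lemma \ref{BW} to $h$ copies of each of these primes. We have $|X|=sh\succeq L$, $|X|^2\succ hL$, $\theta\preceq L/s$, $\theta L\prec n$ and $\Sigma\succeq L^2\succ n$. So $n$ is a subsum, a contradiction.
\end{proof}

A \emph{class of type $d$} is a set of $\succeq R^2$ pairs $(x,y)$ of distinct elements of $A$, each equipped with a primitive vector $(a,b)$ of $\Lambda(x,y)$ such that $|a|,|b|\preceq R$ and $\gcd(a,b)=d$. Here $d$ is a power of $p$, and $a/d$, $b/d$ are units. We call $y$ a \emph{partner} of $x$.

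\begin{lemma}\label{class}
Every class has a subclass in which $|a|,|b|\approx R$ and only $\preceq d$ pairs share the same $x$ and $a$.
\end{lemma}

\begin{proof}
Attach $w=a/x=b/y$ to each pair. Pass to a subclass $\mathcal P$ with fixed signs and with $|a|\asymp P$, $|b|\asymp P'$. Choose a subclass $\mathcal P'\subset\mathcal P$ in which each pair shares $(y,w)$ with $\asymp ds$ pairs of $\mathcal P$, and shares $(x,w)$ with $\asymp ds'$ pairs of $\mathcal P$. By symmetry assume that $s\ge s'$ and $a>0$. A fixed $x$ admits $O(P/d)$ values of $w$, so $R\preceq Ps'$. Likewise $R\preceq P's$. It therefore suffices to prove that $s\preceq1$.

Suppose that $s\succ1$. We shall construct a new class in which $\max\{s,s'\}$ is $\succeq s^2$. As this parameter is $O(R)$ in every class, finitely many repetitions give a contradiction.

The equation $wz=d$ has $d$ solutions. Group the $\asymp ds$ elements $x$ belonging to a given $(y,w)$ according to the solution $z=x/(a/d)$. For most pairs of $\mathcal P'$, the group of $x$ has $\succeq s$ members. After dividing out a common factor, write them as $cz$, where $z$ is a generator and the integers $c\asymp L$ have greatest common divisor $1$. We may assume that $L$ is the same for all pairs. By Lemma \ref{interval}, half of the copies of these elements cover an interval $[F,\lambda]$ over $z$ with $F\preceq L^2/s\prec n$ and $\lambda\succeq hLs$. Hence $\lambda<n$ and $s\preceq L\preceq R/s$. Put
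\[
\tau=R/(Ls),\qquad N=RL/(sP).
\]

Fix $x$ with $\succeq R$ partners. It has $\succeq R/(ds)$ values of $w$. Its coefficient $c=x/z$ is the same for only $O(P/(dL))$ of them, since $dc\mid a$. So $c$ takes $\succeq N$ values.

We claim that $N\preceq1$. Suppose not, and fix a partner $y$ of $x$ and a small $\eta>0$. Counting along the lines parallel to the primitive vector $(a,b)$, we see that a box centred at $0$ with sides $X,Y$ contains
\begin{equation}\label{box}
\preceq(1+X/P)\big(1+(PY+RX)/n\big)
\end{equation}
points of $\Lambda(x,y)$. For each $c$, apply Lemma \ref{two} to $z=x/c$ and the other half of the copies of $y$. Then $\alpha\preceq\tau$, $(c\alpha,\beta)\in\Lambda(x,y)$ and $c\alpha\preceq R/s\preceq P$. In the second alternative of that lemma we also have $(ct,-q)\in\Lambda(x,y)$. By the divisor bound, each such lattice point accounts for $\preceq1$ values of $c$.

By \eqref{box}, the first alternative occurs for $\preceq1$ values of $c$. The second alternative with $t\le T=n^\eta P/L$ occurs for $\preceq n^{2\eta}(1+PF/n)\preceq n^{2\eta}(1+N/s)$ values.

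If $t>T$, then $\beta<n/T$, so $(c\alpha,\beta)$ lies in a box of area $\preceq n^{1-\eta}N$. This gives $\preceq n^{-\eta}N$ values of $c$, unless all these points are multiples $j(a_0,b_0)$ of one primitive vector. If that vector is $(a,b)$, then $j\preceq1$. Otherwise $|ab_0-ba_0|\ge n$ and $|ba_0|\prec n$, so $b_0\succeq n/P$. Now $jtb_0=n-\alpha q$. Hence $jt$, and with it $j$, takes only $\preceq1+\tau FP/n\preceq1+N/s$ values.

For small $\eta$ all these bounds are $\prec N$, which proves the claim.

It follows that $L\approx s$, $F\preceq s$ and $\tau\approx R/s^2$. For each of $\succeq R$ elements $x$, fix one representation $x=cz$ and apply Lemma \ref{two} to every $y\in A$. In the second alternative, $(\alpha,q)$ determines $(\beta,t)$ up to $\preceq1$ choices, and these four numbers determine $y$. So this alternative occurs for only $\preceq\tau F\prec R$ elements $y$. For the others, take the primitive vector in the direction of $(c\alpha,\beta)$. This gives a new class, of some type $d_1$. For fixed $x$, its first coordinates are divisors of $c$ times multiples of $d_1$ of size $\preceq\tau$, so they take $\preceq\tau/d_1$ values. Hence the new parameter $s'$ is $\succeq R/\tau\approx s^2$.
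\end{proof}

We call $A$ \emph{$d$-concentrated} if, for $\succeq R^3$ triples $(x,y,y')\in A^3$, the element $(y-y')/x$ is congruent modulo $n/d$ to an integer of size $\preceq h$. This property persists when $d$ is replaced by a larger power of $p$.

\begin{lemma}\label{conc}
Every set of $\succeq R^2$ pairs in $A^2$ contains a class of some type $d$ such that $A$ is $d$-concentrated.
\end{lemma}

\begin{proof}
We use the standard consequence of the Fej\'er kernel
\[
\sum_{|j|\le J}\Big|\sum_y\exp(2\pi ij\theta_y)\Big|^2\ll J\,\#\{(y,y'):\|\theta_y-\theta_{y'}\|\le1/J\},
\]
where $\|\cdot\|$ is the distance to $\Z$. It gives the following.
\begin{itemize}
\item[($*$)] Let $Y\subset A$ with $|Y|\succeq R$. If $|\widehat Y(w/x)|\succeq1$ for $\succeq R/d$ multiples $w$ of $d$ of size $\preceq R$, then $x$ contributes $\succeq R^2$ triples to $d$-concentration.
\end{itemize}

\noindent\textbf{Case 1.} $R\approx\sqrt n$.

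Equip the pairs with their shortest vectors. By Lemma \ref{class}, these have length $\approx\sqrt n$ for $\succeq R^2$ pairs. For each such pair, Lemma \ref{fourier} gives a primitive vector $(a,b)$ of size $\preceq R$ and an integer $1\le j\preceq1$ with $|\widehat A(ja/x)|\succeq1$. Form a class from these new vectors, and apply Lemma \ref{class} and ($*$).

\smallskip\noindent\textbf{Case 2.} $R\prec\sqrt n\prec h$.

Lemma \ref{two} with $F=1$ gives a class with $a,b>0$. Refine it by Lemma \ref{class}. Fix $x$ with a set $Y$ of $\succeq R$ partners, and normalize $x=1$. It suffices to show that $x$ contributes $\succeq R^2$ triples. For $y\in Y$, complete $(a,b)$ to a basis of $\Lambda(1,y)$ by a vector $(v,N)$ with $0<v<a$ and $aN-vb=n$. Then $\gcd(a,v)=1$ and $N\sim n/a\approx h$.

\begin{itemize}
\item[\textbf{A.}] If $p\nmid w$ and $W=|w|\preceq R$, then $w\equiv v\pmod a$ for only $\preceq R/W$ elements $y\in Y$.
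\end{itemize}

For such $y$ we have $N_y:=[wy]=(n+wb)/a\approx h$, and $N_y$ is prime to $w$. The class of $N_y$ modulo $w$ determines that of $a$, and $a$ determines $b$, and hence $y$, up to $\preceq1$ choices. So if \textbf{A} fails, the $N_y$ occupy $s\succ1$ classes modulo $w$.

Suppose that $w>0$, and put $X=\min\{wh,n\}\approx wh$. Subtract copies of one $N_y$ from $n$ to reach $[X/2,X]$. By Kneser's theorem, as in Lemma \ref{interval}, every residue modulo $w$ is a sum of $O(w/s)$ numbers $N_y$, of total size $\prec X$. So $n$ is a sum of $\preceq R$ numbers $N_y$ and at most $h$ copies of $w$. This contradicts freeness.

Suppose that $w<0$, and write $Wy=j_yn-N_y$. The $j_y$ occupy $s$ unit classes modulo $W$. Fix $y$ and a sufficiently large $M\approx1$, and consider the chain of $j_{y'}/j_y$ modulo $W$. If no member has $a_i,b_i\ge M$, then $a_i,b_{i+1}<M$ for some $i$. The equation $a_{i+1}b_i=W+a_ib_{i+1}$ then leaves $\preceq1$ values of $j_{y'}$. So we can choose $y'$ and $i$ with $a_i,b_i\ge M$. By \eqref{chain}, there are $q,t\le W/M$ with $qa_i+tb_i=W$ and $qj_y+tj_{y'}\equiv0\pmod W$. Hence $l=(qN_y+tN_{y'})/W$ is an integer, and $l\le h$. Choose $r\in[1,2W]$ with $p\nmid r$ and $rj_y\equiv a_i\pmod W$. Then $ry$ and $ry'$ are congruent to the positive integers $(a_in-rN_y)/W$ and $(b_in-rN_{y'})/W$. So $1^ly^qy'^t$ has index $1$ with multiplier $r$. This proves \textbf{A}.

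Let $\eta\approx1$ be sufficiently small. For $y,z\in Y$ let $\xi$ and $\zeta$ be the fractional parts of $-az/n$ and $-vz/n$. The numbers $q=N\xi-b\zeta$ and $t=a\zeta-v\xi$ are integers with
\[
qa+tb=n\xi,\qquad qv+tN=n\zeta .
\]
If $\eta\le\xi\le2\eta\le\zeta$, then $0<q,t<h$, and $1^qy^tz$ has index $1$, with whichever of $a,v$ is a unit as multiplier. Therefore
\begin{equation}\label{partner}
\eta\le\xi\le2\eta\quad\Longrightarrow\quad\zeta<2\eta .
\end{equation}
If $a$ is a unit, the same argument with $\zeta+1$ in place of $\zeta$ shows that $\eta\le\xi\le2\eta$ never holds.

Let $\phi(\xi)=\eta^{-1}\phi_0(\xi/\eta)$, where $\phi_0\ge0$ is a fixed smooth function of integral $1$ supported between $1$ and $2$. Then $\sum|\widehat\phi(\alpha)|=O(1/\eta)$, the terms with $|\alpha|>\eta^{-2}$ contribute $O(\eta)$, and $\widehat\phi(\pm1)=1+O(\eta)$. We claim that each $y\in Y$ satisfies one of the following.
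\begin{enumerate}
\item[(i)] $|\widehat Y(\alpha a)|\ge\eta^2$ for some $0<|\alpha|\le\eta^{-2}$.
\item[(ii)] $p\mid a$, and $|\widehat Y(w)|\ge\eta^2$ for some $w\equiv v\pmod a$ with $|w|\approx R$.
\item[(iii)] $p\mid a$, and $\widehat Y(w_y)=1+O(\eta)$, where $w_y\in\{v,v-a\}$ and $|w_y|\le a/2$.
\end{enumerate}
Indeed, if (i) fails, then the mean of $\phi(\xi)$ over $z\in Y$ is $1+O(\eta)$. So $p\mid a$, and by \eqref{partner} the mean of $\phi(\xi)\exp(-2\pi i\zeta)$ is also $1+O(\eta)$. That mean equals $\sum_\alpha\widehat\phi(-\alpha)\widehat Y(v+\alpha a)$, which gives (ii) or (iii).

If (i) holds for a third of $Y$, we finish by Lemma \ref{class} and ($*$). If (ii) does, we finish by \textbf{A} and ($*$) with $d=1$.

Otherwise (iii) holds, with $|w_y|\asymp W$, on a set $Y'$ of size $\gg|Y|/\log n$. By \textbf{A}, the set $\mathcal W$ of these $w_y$ has at least $W/M$ elements, where $M\approx1$ does not depend on $\eta$. By averaging, there is $y\in Y'$ for which the mean of $\|wy/n\|^2$ over $w\in\mathcal W$ is $O(\eta\log n)$. On the other hand, $y/n$ lies within $(1+o(1))/(a|w_y|)$ of a reduced fraction with denominator $|w_y|$. So any $|w_y|$ consecutive multiples of $y/n$ are $1/(3|w_y|)$-separated modulo $1$. The mean is therefore $\gg M^{-2}$, unless $|\mathcal W|=O(1)$. For sufficiently small $\eta$ this forces $W\preceq1$. Then every $y\in Y'$ lies within distance $\preceq h$ of one of $\preceq1$ points $jn/w_y$, and again $x$ contributes $\succeq R^2$ triples.
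\end{proof}

\begin{proof}[Proof of Theorem \ref{coset}]
In a class of type $d\approx R$ there are only $\preceq1$ vectors $(a,b)$. So the partners of any $x$ lie in $\preceq1$ cosets of $H_d$, and we are done. Assume therefore that all classes have type $\prec R$.

Choose $d$ such that $A$ is $d$-concentrated and $\lim\log d/\log n$ is least possible over all subsequences. The infimum is attained, by diagonalization. By the Cauchy--Schwarz inequality, $\succeq R^2$ pairs $(x,x')$ have $\succeq R^2$ pairs $(y,y')$ in common in the definition of concentration. Lemma \ref{conc} gives a class among these pairs $(x,x')$, and its type $d'$ satisfies $d\preceq d'\prec R$.

Take $(x,x')$ in this class, and let $N,N'$ be the small representatives of $(y-y')/x$ and $(y-y')/x'$ modulo $n/d$. Then $(aN-bN')/\min\{d,d'\}$ is a multiple of $n/d$ of size $\preceq n/d$. So for some $y'$ it has the same value for $\succeq R$ elements $y$. Subtracting, we get $\succeq R^2$ pairs $(y_1,y_2)$ whose corresponding representatives satisfy $aN=bN'$. At most $Rd$ of them have $N=0$.

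Now fix $(x,y_1,y_2)$ with $N\ne0$ that serves $\succeq R$ elements $x'$. As $b/d'$ divides $N$, we may take $b$ to be the same for all of them. After multiplying $S$ by a unit, we obtain a set $A'\subset A$ of $\succeq R$ elements, each congruent modulo $n/d'$ to the inverse of an integer of size $\preceq Q=R/d'$.

By Lemma \ref{conc}, applied to $A'$, this set is $d''$-concentrated for some $d'\le d''\prec R$. Put $m=n/d''$, so that $m\succ h$. Each integer corresponds to at most $d'$ elements of $A'$. So for $\succeq Q^2$ pairs $(a_1,a_2)$ there are $\succeq Q$ integers $a$, with $a,a_1,a_2$ of size $\preceq Q$, such that
\[
a(a_1^{-1}-a_2^{-1})\equiv N\pmod m,\qquad|N|\preceq h .
\]
Since $Qh/m\prec Q$, the solutions $(a,N)$ are collinear. So there is a solution with $1\le a\preceq1$ and $|N|\preceq h/Q$. Then $Na_1a_2=a(a_2-a_1)+jm$ with $|j|\preceq Qh/m$. Thus $a_2$ divides the nonzero integer $jm-aa_1$. This leaves $\prec Q$ values of $a_2$ for each $a_1$, a contradiction.
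\end{proof}

\section{Proof of Theorem \ref{stable}}

\begin{lemma}\label{near}
For prime powers $n$ we have $\mathsf t(n)\preceq n$.
\end{lemma}

\begin{proof}
It suffices to bound the number of terms that are generators. If there are $\succ n$ of them, then some $R$ generators have multiplicity $\succ n/R$, and $R\succ1$. By Theorem \ref{coset}, $R\preceq\sqrt n$, and two of them, say $1$ and $y$, differ by an element of order $d\approx R$. Lemma \ref{two} gives $\alpha y=\beta$ with $1\le\alpha,\beta\prec R$. Then $n/d$ divides $\beta-\alpha$. So $\alpha=\beta$ and $d\mid\alpha$, which is impossible.
\end{proof}

\begin{lemma}\label{primes}
Let $P\approx\sqrt n$, and let $\Gamma\subset(\Z/P\Z)^\times$ with $|\Gamma|\approx P$. For $\succeq P$ units $c$ modulo $P$, every integer in $[P^{3/4},P]$ is a sum of at most $P^{2/3}$ least positive residues of elements of $c\Gamma$.
\end{lemma}

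\begin{proof}
On average, $c\Gamma$ contains a proportion $\approx1$ of the primes in $(P^{1/3},2P^{1/3}]$. So for $\succeq P$ values of $c$ it contains two of them, and these two represent every integer above $4P^{2/3}$.
\end{proof}

Let $S$ be free with $|S|\ge(1+1/p-o(1))n$. An \emph{$M$-core} is a set of at least $R/M$ elements of one coset of $H_R$, where $R\le M\sqrt n$, all of the same order, which is at least $n/M$, and with multiplicities between $n/(MR)$ and $Mn/R$. Choose a maximal family of disjoint $M$-cores. If $M=n^\varepsilon$ with $\varepsilon$ fixed, then Theorem \ref{coset} and Lemma \ref{near} show that only $o(n)$ terms lie outside the cores. So the same holds for some $M\approx1$, which we fix. There are $\preceq1$ cores, and we call their elements \emph{heavy}.

We shall see that the heavy elements account for at most $(1+1/p+o(1))n'$ terms, where $n'$ is the order of the subgroup they generate. Then $n'=n$, so we may assume from the start that some core $C_0$ consists of generators, with $1\in C_0$. Let $R_0$ be its parameter. Call $z\in G$ \emph{rational} if
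\[
z=\ell(z)+\tau(z),\qquad\ord\tau(z)\preceq R_0,
\]
where $\ell(z)$ is a positive rational number of height $\preceq1$ with denominator prime to $p$. Such a representation is unique.

\begin{lemma}\label{rational}
Every core has parameter $\approx R_0$, and all heavy elements are rational.
\end{lemma}

\begin{proof}
Let $C,C'$ be $C_0$ and another core, named so that their parameters satisfy $R\ge R'$. Fix $y\in C'$. We look for $x\in C$ and $(a,b)\in\Lambda(x,y)$ with $0<a,b\preceq R$ and $b/a$ of height $\preceq1$. Note that $\gcd(a,n)\approx\gcd(b,n)$ for every nonzero lattice vector of size $\preceq R$.

Suppose first that $\succeq R$ elements $x\in C$ have such a vector, of any signs, in a fixed box centred at $0$ of area $\prec n$. We may fix $e=\gcd(b,n)$ and $\gcd(a,n)$. Each vector serves at most $e$ elements $x$, so there are $\succeq R/e$ vectors. They all satisfy $ay\equiv bx_0\pmod{n/R}$ for a fixed $x_0\in C$, so any two satisfy $(ab'-a'b)[y]\equiv0\pmod{en/R}$. If they were not collinear, they would span a lattice of determinant $\succeq en/R$, and there would be only $\prec R/e$ of them. So they are collinear. Their coordinates are multiples of a fixed number $\approx e$. Hence $b/a$ has height $\preceq1$, and $|b|\approx R$ for one of them.

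If $RR'\prec n$, then Lemma \ref{two} puts us in this situation with $0<a\preceq R$ and $0<b\preceq R'$, and we are done.

Now let $R\approx R'\approx\sqrt n$. If the argument above does not apply, then $\Lambda(x,y)$ has shortest vector $\approx\sqrt n$ for $\succeq R$ elements $x$. Apply Lemma \ref{fourier} with $Y=C$. By Parseval's identity in $H_R$, the resulting $w$ lie in $\preceq1$ classes modulo $R$. As $wy$ is small, there are $\preceq1$ values of $w$. As $wx$ is small and is determined modulo $n/R$, a single vector $(a,b)$ serves $\succeq R$ elements $x$. So $\gcd(b,n)\approx R$, and again $b/a$ has height $\preceq1$.

It remains to exclude $b/a<0$. In that case $\succeq\sqrt n$ elements $y$ of the core other than $C_0$ have the same primitive vector $(P,-Q)\in\Lambda(1,y)$, where $P,Q\approx\sqrt n$ are positive and $p\mid P$. Write $Py=\gamma_yn-Q$. The $\gamma_y$ are distinct units modulo $P$. By Lemma \ref{primes}, there are $c\in[1,P]$ prime to $P$ and $t\le P^{2/3}$ terms $y$ such that the residues $c_y$ of $c\gamma_y$ have sum $P$. Then $q=tQ/P$ is an integer, and $cy\equiv(c_yn-cQ)/P>0$. So these terms and $q$ copies of $1$ have index $1$, a contradiction.
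\end{proof}

Write $R=R_0$. To a rational $z$ attach the $p$-adic ball
\[
B(z)=\ell(z)^{-1}\big(\tau(z)/n+\Z_p\big)\subset\mathbb Q_p,
\]
where $\Z_p$ is the ring of $p$-adic integers. Its radius is $\rho_z=n/\ord z$. If $\ell(y)/\ell(z)=b/a$ in lowest terms, put $d(z,y)=\ord(ay-bz)$. For any centres $c_z,c_y$ of the two balls, a direct computation gives
\begin{equation}\label{dist}
d(z,y)=\max\big\{1,\ |c_z-c_y|_p/\max\{\rho_z,\rho_y\}\big\}.
\end{equation}

If $R\approx\sqrt n$, we may assume the following.
\begin{itemize}
\item[($\dagger$)] If $y$ is heavy and $d=d(z,y)\ge R/(2M^2)$, then $d(z,y')=d$ for $\succeq R$ heavy elements $y'\in y+H_d$.
\end{itemize}
If $p\succ1$, this is automatic: then $d=R$, and at most $R/p$ elements of a core give a smaller value. If $p\preceq1$, cut the cores along the cosets of a subgroup whose order is $\approx R$ but less than $R/(2M^2)$. Discard the sparse pieces, losing $o(n)$ terms and at most half of each core, so that all remaining pieces have size $\approx R$. We make this cut before choosing the element $1\in C_0$.

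\begin{lemma}\label{hole}
Let $z$ be rational, let $y$ be heavy, and let $d=d(z,y)\ge\max\{2,R/(2M^2)\}$. Put $n'=n/\min\{\rho_z,\rho_y\}$. There is a sequence $z^qV$ of index $1$, where $V\mid S$, all terms $y'$ of $V$ have $d(z,y')=d$, and
\[
q\sim\frac{n'}{da}\le\frac n{d\rho_z}.
\]
\end{lemma}

\begin{proof}
Work in the group $\langle z,y\rangle\cong\Z/n'\Z$. The vector $(P,Q)=(da,db)\equiv(wz,wy)$ is primitive in $\Lambda(z,y)$, and $\gcd(w,n')=d$. Complete it to a basis by $(v,N)\equiv(u_0z,u_0y)$, with $0\le v<P$ and $PN-vQ=n'$. Then $u_0$ is a unit and $v>0$. If $R\prec\sqrt n$, take $z^{N-Q}y^{P-v}$ with multiplier $u_0$.

Let $R\approx\sqrt n$. For $y'$ as in ($\dagger$), write $u_0y'\equiv(\gamma n'+vQ)/P$. These $\gamma$ are distinct modulo $P$ and congruent to $1$ modulo $a$. They are prime to $p$, because $(P,Q)$ is primitive in $\Lambda(z,y')$. For $c$ prime to $P$, let $r$ be the residue of $cv$ modulo $P$. The unit $cu_0-\lfloor cv/P\rfloor w$ maps $z$ to $r$, and it maps $y'$ to $(c'n'+rQ)/P$, where $c'$ is the residue of $c\gamma$.

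Since $\gcd(v,P)\preceq1$, we have $P-r\ge P^{3/4}$ for all but $\prec P$ values of $c$. So Lemma \ref{primes} gives $c$ and $t\le P^{2/3}$ terms $y'$ whose $c'$ have sum $P-r$. Then $t\equiv-v\pmod a$, so $q=(n'-tQ)/P$ is an integer. Together with $z^q$, these terms have index $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $d$ be the maximum of $d(1,y)$ over heavy $y$, attained at $y_1$. Then $R/(2M)\le d\preceq R$. Consider the minimal balls among the $B(y)$ with $y$ heavy. They are pairwise disjoint. Call such a ball \emph{inner} if it lies in $\{|c|_p\le d\}$, and give it the capacity $n/d$. Any other minimal ball lies on a sphere $|c|_p=p^j>d$, and we give it the capacity $n/p^j$.

Let $z$ be rational with $B(z)$ minimal. We claim that $z^qV$ has index $1$ for some $V$ as in Lemma \ref{hole} and some $q\approx n/R$ that is at most $1+o(1)$ times the capacity. If $d=1$, take $z^n$. If the ball is not inner, apply Lemma \ref{hole} with $y=1$. If it is inner and $d>1$, then $\rho_z<d$, and \eqref{dist} gives $d(z,y)\ge d/\rho_z$ for $y=1$ or $y=y_1$. This proves the claim.

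Let $x$ be heavy with $B(x)$ minimal. The heavy $y$ with $B(y)\supset B(x)$ satisfy $y=(\ell(y)/\ell(x))x$. Starting with $x$, adjoin them one at a time. At each stage write the chosen elements as $bz$, where $B(z)=B(x)$ and the positive integers $b$ have greatest common divisor $1$. As long as these integers are $\preceq1$, the claim and Lemma \ref{interval} give
\begin{equation}\label{mass}
\sum b\,\vv_{bz}\le(1+o(1))\cdot\text{capacity}.
\end{equation}
This bounds all $b$ by a fixed $M_1\approx1$, and adjoining one more element increases that bound by a fixed factor $\approx1$. By induction, \eqref{mass} holds for the whole collection. Every heavy element lies in such a collection.

By \eqref{dist}, the minimal balls on the sphere $|c|_p=p^j>d$ have radius at least $p^j/d$, so there are at most $(1-1/p)d$ of them. Hence the balls that are not inner have total capacity at most $n/p$. The radii of the inner balls have sum at most $d$, so their total capacity is at most $n$. This gives the bound announced above. Moreover, $(1-o(1))d$ inner balls must have radius $1$ and carry $(1-o(1))n/d$ terms. For these, \eqref{mass} gives $\vv_z\sim n/d$.

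Let $d>1$, and let $z,z'$ be two such elements with $d(z,z')=d$. In Lemma \ref{hole} we must have $a=1$, and by symmetry $\ell(z)=\ell(z')$. These pairs form a complete multipartite graph with at least two parts, so $\ell$ is constant on all our elements $z$. By \eqref{dist} they lie in one coset of $H_d$.
\end{proof}

\section{Proof of Theorem \ref{exact}}

Assume that $k\ge5$, $n\to\infty$, and $S$ is free of length $\mathsf t^*(n)$. By Theorem \ref{stable} we may assume that there are $H=H_d$ with $d\preceq\sqrt n$ and a set $C\subset1+H$ with $1\in C$ and $|C|\sim d$, whose elements have multiplicity at least $(1-o(1))m$, where now $m=n/d$. A sequence of length $n$ with an element of multiplicity at least $n/2$ is not free \cite[Theorem 1.3]{G}, so $d>1$. If $d$ is bounded, then $C=1+H$. We write elements as $y=\ell+jm$ with $\ell=\ell(y)\in[0,m-1]$.

\begin{lemma}\label{close}
In each statement, $V$ is a suitable sequence over $C$ with $|V|\le2$.
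\begin{enumerate}
\item Let $d\to\infty$. If $\sigma(U)\equiv-2\pmod m$ and $\sum_{y\mid U}[uy]\le5n/6$ for some unit $u$, then $UV$ has index $1$.
\item If $x\in1+H$ and $1\le\ell(y)\le m-2$, then $x^qyV$ has index $1$, where $q+|V|=m-\ell(y)$.
\item Let $x\in C$ and $y=\ell x+\tau$, where $1\le\ell=o(m)$ and $\tau\in H$ has order $d'>1$. Put $t_0=n/(d'\ell)$. Then $x^qy^tV$ has index $1$ for some $q\le m/2$ and $t\in[t_0/2,t_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $x'\in C$ with $[ux']\le n/7$ and $x''=-\sigma(U)-x'\in C$, and let $V=x'x''$.

2. Normalize $x=1$, and write $y=\ell-jm$ with $j\in[1,d]$. If $j=1$, take $V$ empty. If $d$ is bounded, take $V=1+(j-1)m$. Otherwise let $u$ be the largest integer prime to $p$ with $uj\le d$. Then $u(j-1)\ge d/6$, and part 1 applies to $U=1^{m-\ell-2}y$.

3. Normalize $x=1$, and write $\tau=jn/d'$. Let $t_1\le t_0$ be the largest integer with $t_1j\equiv-1\pmod{d'}$, and put $\kappa=t_0-t_1<d'$. For $\beta\ge1$ prime to $p$, the unit $u=\beta t_1+d'$ satisfies $uy=(d'-\beta\kappa)\ell$. If $\kappa\ell\le m/2$, then $\beta=1$ shows that
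\begin{equation}\label{exacthole}
\ind(1^{\kappa\ell}y^{t_1})=1 .
\end{equation}
Otherwise $\kappa\to\infty$. Take the largest $\beta$ with $\beta\kappa<d'$, so that $\beta\kappa\ge d'/3$. Put $t=\lfloor t_0\rfloor-2$ and $q=n/d'-t\ell-2\le3\ell$. Then $t[uy]\le2n/3$ and $qu\le3n(1/\kappa+1/t_0)=o(n)$. So part 1 applies to $1^qy^t$.
\end{proof}

If $y\mid S$ and $\ell(y)=m-1$, then $-y$ does not occur in $S$. So $d\to\infty$, and $\vv_y=1$ by Lemma \ref{close}.1. Let $\ell^*$ be the largest value of $\ell$ on all other terms. Lemma \ref{close}.2 with $x=1$ gives $\ell^*=o(m)$.

A \emph{root of layer $i$} is an element $Y=p^i+jm$, where $p^i<m$, and $p\nmid j$ if $i\ge1$. Put $\mu=\mu_Y=m/p^i$, and call $Y$ \emph{dominant} if $\vv_Y\ge\mu/2$. We distribute the terms $y=\ell+jm$ of $S$ outside $H$ among the roots as follows.
\begin{itemize}
\item If $\ell=m-1$, give $y$ to the root $-y$.
\item If $d$ divides both $\ell$ and $j$, give $y=\ell\cdot1$ to the root $1$.
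\item Otherwise let $p^u=\gcd(\ell,j,d)<d$. Then $y=bY$ for $p^u$ roots $Y$ of one layer, where $b=\ell/\ell(Y)$ and $p^u\,\|\,b$. Give each of them the weight $p^{-u}$.
\end{itemize}
The total weight received by a root is its \emph{load}. Roots with $p^i>\ell^*$ have load $0$.

\begin{lemma}\label{load}
A root that is not dominant has load at most $0.8\mu$.
\end{lemma}

\begin{proof}
We may assume that $\ell(Y)\le\ell^*$, so that $\mu\to\infty$. Choose $x\in C$ such that $Y-\ell(Y)x$ has order $d$. Let $B$ be a set of coefficients $b$ of terms given to $Y$, with $g=\gcd B$ and $p^u\,\|\,g$. Put $j=\lceil2\max B/(g|B|)\rceil$. Lemma \ref{close}.3 applies to $gY$ with $t_0=p^u\mu/g$. So Lemma \ref{interval} gives
\begin{equation}\label{line}
\sum_{b\in B}(\vv_{bY}-j-2)\,b\le p^u\mu ,
\end{equation}
provided that all $\vv_{bY}\ge j+2$ and $j\max B\le p^u\mu/2$.

Fix $u$, and write $b=p^ub'$ with $p\nmid b'$. Then $b'=o(\mu)$, and $\vv_{bY}\le2\mu/b'$ by Lemma \ref{close}.3. Suppose that $\delta\mu$ terms have $b'\in[L,2L)$. At least half of them have multiplicity at least $\delta\mu/(2L)$, and these involve at least $\delta L/4$ coefficients. For this set $B$ we have $j=O(1/\delta)$. So \eqref{line} applies unless $\delta=O(\sqrt{L/\mu})$, and then it gives $\delta\le4/L$. Hence $\delta=O(1/L+\sqrt{L/\mu})$. Summing over dyadic $L$, and over $u$ with the weights $p^{-u}$, we see that the terms with $b>\log\mu$ contribute $o(\mu)$ to the load.

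Now apply \eqref{line} to the set of $b\le\log\mu$ with $\vv_{bY}\ge\sqrt\mu$. If it is empty or $g\ge2$, the load is at most $\mu/2+o(\mu)$. If $g=1$, the load is at most $(\mu+\vv_Y)/2+o(\mu)\le0.8\mu$.
\end{proof}

The terms $bY$ given to a dominant root cover $[0,\sum b]$ over $Y$. So a sequence $Y^qV$ of index $1$, with $V\mid S$ disjoint from these terms, bounds the load by $q-1$.

Let $\psi-D$ be the number of terms of $S$ outside $H$. Then
\begin{equation}\label{Dupper}
D\le\Delta+\mathsf t(d)+O(pk).
\end{equation}

\begin{lemma}\label{dp}
We have $d=p$ and $p\ell^*\le D=o(m)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{close} and \ref{load}, every root has load at most $\mu$, and every root of layer $0$ has load at most $m-\ell^*$. Let $p^e\le\ell^*<p^{e+1}$. Summing over the layers $0,\dots,e$, we obtain
\begin{equation}\label{Dlower}
D\ge n/p^{e+1}+d\ell^*\ge n/p^{e+1}+dp^e\ge2\sqrt{nd/p}.
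\end{equation}
Thus $\mathsf t(d)\preceq d\prec D$, and $D\le(1+o(1))\Delta$. By \eqref{Dlower}, this excludes $d\ge p^3$.

Let $d=p^2$. Then $D-\Delta\preceq p^2$ by \eqref{Dupper}. But \eqref{Dlower} gives $D-\Delta\ge p^{E+1}/2$ for even $k$, and $D-\Delta\ge p^E$ for odd $k$. This leaves only $k\in\{5,7\}$, with $p\to\infty$ and $e=E$. As $D=O(p^{E+2})$, all but $o(d)$ roots of layer $E$ are dominant. So for each $x\in1+H$ there is a dominant root $Y=(p^E+jm)x$ with $1\le j\le d/10$. Lemma \ref{close}.1, applied to $x^{m-2p^E-2}Y^2$, bounds the load of $x$ by $m-2p^E$. Then $D\ge3p^{E+2}$, a contradiction.

So $d=p$, and $D=O(p^{E+2})=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
At most $\mathsf t(p)-1$ terms of $S$ lie in $H$. It suffices to show that the total load is at most $f(E,s^*)$. Since $D=o(m)$, all roots of layer $0$ are dominant.

For $y=\ell+jm$ with $p\mid\ell$, $\ell>0$ and $p\nmid j$, define $t(y)\in[1,p-1]$ by $jt(y)\equiv-1\pmod p$. The \emph{level} of a root $Y$ of layer $i\ge1$ is $t(Y)p^i$. Call $Y$ \emph{active} if one of its terms $y=bY$ has $\vv_y\ge t(y)$. In that case $t(y)\ell(y)$ is at least the level of $Y$, because $bt(y)\equiv t(Y)\pmod p$.

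Let $\lambda=sp^e$, with $s\in[1,p-1]$, be the largest level of an active root. The layer $\lceil k/10\rceil$ contains a dominant root, since otherwise $D\succ p^{E+2}$. Such a root is active, so $p^e\succ1$. Let $K$ be the maximum of
\[
t'\ell(y)+t-t',\qquad\text{where } t=t(y),\ t'=\min\{t,\vv_y\},
\]
over all terms $y$ given to roots of positive layer. Then $\lambda\le K\le p\ell^*=o(m)$. We bound the loads in four steps. In the first three, Lemma \ref{load} allows us to assume that the root is dominant.

\smallskip\noindent\textbf{Step 1.} Let $x$ be in layer $0$, and let $y$ attain $K$. The sequence $x^{m-K}y^{t'}(x+m)^{t-t'}$ has index $1$ with multiplier $(p-t)/x$. So the load of $x$ is at most $m-K-1$.

\smallskip\noindent\textbf{Step 2.} Let $Y=p^i+jm$ with $1\le i<e$. Let $y$ be a term that makes the root of level $\lambda$ active, and put $t=t(y)$. The sequence $Y^{(m-t\ell(y))/p^i}y^t$ has index $1$ with multiplier $(p-t)/(1+j\mu)$. So the load of $Y$ is at most $(m-\lambda)/p^i-1$.

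\smallskip\noindent\textbf{Step 3.} Let $Y=p^e+jm$ with $t(Y)\le s$. By \eqref{exacthole} its load is at most $\mu-p+t(Y)-1$. So these $s$ roots have total load at most $s(\mu-p)+(s-1)p$.

If $k$ is odd and $(e,s)=(E,p-1)$, the term $(s-1)p$ can be omitted. Indeed, a root that is not dominant loses $0.2\mu>p^2$. If all are dominant and $t(Y)\ne1$, then $Y+m$ is a root, and $Y^{\mu-p+1}(Y+m)^{p-1}$ has index $1$ with multiplier $1/(1+j\mu)$.

\smallskip\noindent\textbf{Step 4.} Let $N$ be the total load of the roots of level greater than $\lambda$. Their terms satisfy $p^e\mid\ell(y)$, $\vv_y<t(y)$ and $\vv_y\ell(y)+t(y)-\vv_y\le K$.

If $K<2p^e$, then $s=1$, and these terms have $\ell(y)=p^e$, $\vv_y=1$ and $2\le t(y)\le K-\lambda+1$. So $N\le K-\lambda$. If $K\ge2p^e$, then
\[
N\le p\sum_{b\ge1}\Big\lfloor\frac K{bp^e}\Big\rfloor\le\frac{pK\log n}{p^e}\le2(s-1)p\log n+p(K-\lambda).
\]
If $s=p-1$ and $N>0$, then these terms have $p^{e+1}\mid\ell(y)$, so $K\ge p^{e+1}$. The same count then gives $N\le K\le p(K-\lambda)$.

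\smallskip
Adding these bounds, we find that the total load is at most
\[
f(e,s)+O\big((s-1)p\log n\big),
\]
and at most $f(E,s^*)$ if $(e,s)=(E,s^*)$. It remains to compare the values in \eqref{f}, where $\Delta(e,s)=(p-s)p^{k-1-e}+s(p+1)p^e$.

Let $k$ be even, so that $E\ge2$. Then $\Delta(E,s)=\Delta+(s-1)p^E$ and $p^E\succ p$. For $e\ne E$ we have $\Delta(e,s)\ge\Delta+p^{E+1}/4$, and $p^{E+1}\succ p^2$.

Let $k$ be odd. Then $f(E+1,1)<f(E,s^*)$, and there is no error term for $s=1$. Every other pair $(e,s)\ne(E,s^*)$ has $\Delta(e,s)\ge\Delta+p^{E+2}/4$, and $p^{E+2}\succ p^2$.

In all cases the total load is at most $f(E,s^*)$. Hence $|S|\le\mathsf t^*(n)-1$, a contradiction. Together with Theorem \ref{lower}, this completes the proof.
\end{proof}

\section{A Conjecture and Open Problems}

Our upper bound uses, in Lemmas \ref{two} and \ref{conc}, that one of any two coprime integers is a unit modulo $n$. This fails as soon as $n$ has two distinct prime factors. We nevertheless expect Lemma \ref{near} to hold in general.

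\begin{conj}
We have $\mathsf t(n)=n^{1+o(1)}$ as $n\to\infty$ through all integers.
\end{conj}

\noindent\textbf{Open Problem.} \emph{Decide whether $\mathsf t(p)=p$ for the finitely many primes not covered by \cite{Liu}, and whether Theorem \ref{exact} holds without the condition $p^k\ge n_0$.}

\begin{thebibliography}{9}

\bibitem{BW} K. Bringmann and P. Wellnitz, \emph{On near-linear-time algorithms for dense subset sum}, Proc. SODA 2021; full version arXiv:2010.09096.

\bibitem{G} W. Gao, Y. Li, J. Peng, C. Plyley and G. Wang, \emph{On the index of sequences over cyclic groups}, Acta Arith. \textbf{148} (2011), 119--134.

\bibitem{LK} P. Lemke and D. Kleitman, \emph{An addition theorem on the integers modulo $n$}, J. Number Theory \textbf{31} (1989), 335--345.

\bibitem{Liu} C. Liu, \emph{An index-one property of integers}, arXiv:2612.10840.

\bibitem{ZLY} X. Zeng, Y. Li and P. Yuan, \emph{On a conjecture of Lemke and Kleitman}, Acta Arith. \textbf{168} (2015), 289--299.

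\end{thebibliography}

\end{document}
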